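\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\EA{\mathcal{A}}
\newcommand\EC{\mathcal{C}}
\newcommand\ED{\mathcal{D}}
\newcommand\EM{\mathcal{M}}
\newcommand\Zb{\mathbb{Z}}
\newcommand\Fb{\mathbb{F}}
\newcommand\Qb{\mathbb{Q}}
\newcommand\Cb{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\vect{\mathrm{Vec}}
\newcommand\rep{\mathrm{Rep}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\rank{\mathrm{rank}}
\newcommand\cond{/\!\!/}

\title{Modular data determine neither the existence of fiber functors\\ nor the outcome of anyon condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

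\begin{document}
\maketitle

\begin{abstract}
The modular data of a modular category are known not to determine it. We show that they also fail to determine several of its basic properties. For each prime $p\ge5$ we construct a semisimple Hopf algebra $H$ of dimension $p^{12}$, and a unitary modular category that has the modular data of the Drinfeld double $D(H)$ but is not the representation category of any Hopf algebra. The two categories even have the same invariants for all knots and all two-colored links. A second such pair has different numbers of Lagrangian algebras. We then find sharp thresholds for the condensation of a group $A$ of invertible bosons. The modular data determine the twists of the condensed theory if $A$ is cyclic, and its rank if $A$ has two generators. Each statement fails with one more generator. The fusion rules of the condensed theory are not determined even for $A=\Zb_2$.
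\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns three questions about modular categories that come from the physics of 2+1D topological orders. The physics and the earlier literature are discussed in Sec.\,\ref{sec:physics}. Here we give the mathematical statements.

Mignard and Schauenburg \cite{ms} found inequivalent modular categories with the same modular data $(S,T)$. An incomplete invariant can still decide the properties one cares about, so we ask whether $(S,T)$ determines the following features of a modular category $\EC$.
\begin{enumerate}
\item The existence of a fiber functor, that is, whether $\EC$ is the representation category of a Hopf algebra.
\item The Lagrangian algebras in $\EC$, or at least their number or their underlying objects.
\item The modular data of the category $\EC\cond A$ obtained by condensing a given group $A$ of invertible bosons. Computing these is the fixed point resolution problem for simple current extensions \cite{fss}.
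\end{enumerate}
To our knowledge these questions have been open. All three have negative answers, and most of our examples agree on much more than $(S,T)$.

\begin{defn}
Two unitary modular categories are \emph{twins} if there is a bijection between their simple objects that preserves the invariant of every framed oriented link in $S^3$ whose components are colored using at most two simple objects.
\end{defn}

The Hopf link and the framed unknot show that twins have the same modular data. The next theorem collects our results.

\begin{thm}\label{thm:main}
Let $p\ge5$ be a prime.
\begin{enumerate}
\item There is a semisimple Hopf algebra $H$ of dimension $p^{12}$ such that $\rep(D(H))$ has a twin without any fiber functor.
\item There are twins whose numbers of Lagrangian algebras differ by $p(p^2-1)$.
\item The modular data of $\EC$, together with the subset $A$ of its simple objects, determine the data of $\EC\cond A$ to the following extent.
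\begin{center}
\begin{tabular}{l|l|l}
data of $\EC\cond A$ & always determined if & not determined for\\ \hline
fusion rules & $A$ is trivial & $A=\Zb_2$\\
dimensions and twists & $A$ is cyclic & $A=\Zb_p^2$\\
rank & $A$ has at most two generators & $A=\Zb_p^3$
\end{tabular}
\end{center}
\end{enumerate}
\end{thm}

The main examples are gauge theories with two layers, each twisted by a determinant. Two-colored links cannot see the ratio of the two twists (Prop.\,\ref{prop:twins}). That ratio does decide whether the twists cancel when the layers are glued along a diagonal. Part 1 is proved in Thm.\,\ref{thm:fiber}, Part 2 in Thm.\,\ref{thm:count}, and Part 3 in Thm.\,\ref{thm:positive}, \ref{thm:odd} and \ref{thm:two}. The entry for cyclic groups is well known and is included to complete the table.

The paper is organized as follows. Sec.\,\ref{sec:physics} gives the background. Sec.\,\ref{sec:prelim} fixes notation, states the results we quote and constructs twins. Sec.\,\ref{sec:fiber} treats fiber functors and Lagrangian algebras, and Sec.\,\ref{sec:cond} treats condensation. Sec.\,\ref{sec:outlook} lists what remains open.

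\section{Anomalies, boundaries and condensation}\label{sec:physics}

The anyons of a 2+1D topological order form a unitary modular category $\EC$. Often only its modular data are available, and one would like to answer physical questions from them alone.

A fusion category symmetry $\EA$ of a 1+1D system is anomaly-free when $\EA$ has a fiber functor \cite{tw}. In the bulk theory $Z(\EA)$ this means that there is a Lagrangian algebra whose only common summand with the canonical one is the vacuum \cite{zc,knzz}. The criterion refers only to the anyons contained in the two algebras, so one might hope to test it with $S$ and $T$. In Part 1 of Thm.\,\ref{thm:main} both twins are Drinfeld centers. The first is the bulk of an anomaly-free symmetry, while every symmetry whose bulk is the second is anomalous.

Gapped boundaries correspond to Lagrangian algebras. Lan, Wang and Wen \cite{lww} proposed conditions on the modular data to characterize their underlying objects. Kawahigashi \cite{ka} showed that those conditions are not sufficient; see also Davydov \cite{da}. Cor.\,\ref{cor:objects} shows that no other conditions on the modular data can succeed. For one fixed identification of modular data, this can already be deduced from \cite{ms} by folding. Our statement holds for every identification.

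Condensed phases are commonly computed from the fusion rules and twists of the parent theory \cite{bs,neupert}. The difficulty lies in the anyons that split. Fuchs, Schellekens and Schweigert \cite{fss} expressed the new $S$-matrix through additional matrices $S^J$, which Bantay \cite{bantay} related to the once-punctured torus. Thm.\,\ref{thm:two} shows that such additional input is unavoidable, even for a single boson of order two.

\begin{rema}
The closest earlier examples are those of \cite{ms}. They are separated by the Borromean rings together with $T$ \cite{kms}. The smallest of them are already separated by the Whitehead link together with $T$ \cite{beyond}, so they are not twins. The determinant cocycles used below are the type III cocycles of de Wild Propitius \cite{dwp}; see also \cite{gmn}. That they are a three-anyon effect, measured by Borromean braiding, is familiar in physics \cite{wl}.
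\end{rema}

\section{Twisted doubles}\label{sec:prelim}

We work over $\Cb$. All modular categories are unitary, with $S$ normalized to be a unitary matrix. The rank of a semisimple category is its number of simple objects.

\subsection{Condensation and module categories}

A \emph{group of bosons} in $\EC$ is a group $A$ of invertible objects that spans a Tannakian subcategory. Then $\bigoplus_{J\in A}J$ is a connected \'etale algebra, and $\EC\cond A$ denotes its modular category of local modules. It has global dimension $\dim(\EC)/|A|^2$. The free module functor
$$F:A'\to\EC\cond A$$
on the centralizer $A'$ of $A$ is a surjective ribbon functor \cite{mueger}.

For a finite group $G$ and a normalized cocycle $\omega\in Z^3(G,U(1))$, we write $Z(G,\omega)$ for the Drinfeld center of $\vect_G^\omega$. It is a unitary modular category containing $\rep(G)$ as the objects of trivial degree. If $K\le G$ and $d\psi=\omega|_K$, let $\EC(G,\omega,K,\psi)$ be the associated group-theoretical category. It has dimension $|G|$ and center $Z(G,\omega)$. We quote three results.

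\begin{thm}[{\cite[Sec.\,3]{ostrik}}]\label{thm:ostrik}
If $\EC(G,\omega,K,\psi)$ has a fiber functor, then there is a subgroup $L$ such that $G=LK$ and $\omega|_L$ is a coboundary. Conversely, such an $L$ with $L\cap K=1$ gives a fiber functor. As a fusion category, $Z(G,\omega)$ is equivalent to $\EC(G\times G,\,p_1^*\omega/p_2^*\omega,\,\Delta,\,1)$, where $\Delta$ is the diagonal.
\end{thm}

\begin{thm}[{\cite[Prop.\,4.8]{dmno}, \cite{shimizu}}]\label{thm:lag}
For a fusion category $\EA$, the isomorphism classes of Lagrangian algebras in $Z(\EA)$ correspond bijectively to the equivalence classes of indecomposable $\EA$-module categories $\EM$. The forgetful functor sends the algebra of $\EM$ to the sum of the internal endomorphism algebras $\underline{\mathrm{End}}(m)$ over the simple objects $m$ of $\EM$.
\end{thm}

\begin{thm}[{\cite[Example 4.11]{dmno}, \cite[Sec.\,4.3]{lkw}}]\label{thm:restrict}
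For $K\le G$, the local modules over the algebra $\mathrm{Fun}(G/K)\in\rep(G)\subset Z(G,\omega)$ form the category $Z(K,\omega|_K)$. In particular, condensing the diagonal algebra in $Z(G,\omega_1)\boxtimes Z(G,\omega_2)$ gives $Z(G,\omega_1\omega_2)$.
\end{thm}

The last operation is the product of modular extensions of Lan, Kong and Wen \cite{lkw}.

\subsection{Cocycles on abelian $p$-groups}

Fix a prime $p\ge5$ and put $\zeta=e^{2\pi i/p}$. Let $V$ be a finite abelian $p$-group, and write $V[p]=\{g\in V: pg=0\}$. For a 3-cocycle $\omega$ on $V$ set
$$\beta_g(h,k)=\frac{\omega(g,h,k)\,\omega(h,k,g)}{\omega(h,g,k)}.$$
A simple object of $Z(V,\omega)$ consists of a degree $g\in V$ and an irreducible $\beta_g$-projective representation of $V$. Its twist is the scalar by which $g$ acts \cite{cgr}.

We use two kinds of cocycles. For characters $x,y:V\to\Qb/\Zb$, let $\tilde y$ be the lift of $y$ to $[0,1)$ and put
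$$\omega_{x,y}(g,h,k)=\exp\Big(2\pi i\,x(g)\big(\tilde y(h)+\tilde y(k)-\tilde y(h+k)\big)\Big).$$
Its class in $H^3(V,U(1))=H^4(V,\Zb)$ is the cup product of $x,y\in H^2(V,\Zb)$, so it is symmetric and bilinear in $x$ and $y$. We call a product $q=\prod_s\omega_{x_s,y_s}$ a \emph{quadratic cocycle}. Its \emph{form} is the quadratic form
$$Q:V[p]\to\Fb_p,\qquad Q(g)=\sum_s\big(p\,\tilde x_s(g)\big)\big(p\,\tilde y_s(g)\big).$$
The second kind is $\zeta^t$, where $t:V^3\to\Fb_p$ is alternating and trilinear.

Let $\omega=q\,\zeta^t$. Direct substitution gives
\begin{equation}\label{eq:beta}
\beta_g(h,k)=\beta^q_g(h,k)\,\zeta^{3t(g,h,k)},\qquad \beta^q_g(h,k)=q(g,h,k)=\beta_g^q(k,h),
\end{equation}
and
\begin{equation}\label{eq:cyclic}
\prod_{j=0}^{p-1}\beta_g(g,jg)=\prod_{j=0}^{p-1}\omega(g,jg,g)=\zeta^{Q(g)}\qquad\text{for } g\in V[p].
\end{equation}
In particular, a simple object of degree $g\in V[p]$ has $\theta^p=\zeta^{Q(g)}$.

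\begin{lem}\label{lem:trivial}
Let $W\le V$. If $\omega|_W$ is a coboundary, then $t$ vanishes on $W$ and $Q$ vanishes on $W[p]$. The converse holds when $pW=0$.
\end{lem}
\begin{proof}
For a coboundary on an abelian group, each $\beta_g$ is a coboundary and hence symmetric, and the middle product in \eqref{eq:cyclic} telescopes to $1$. Thus $6t=0$ on $W$ by \eqref{eq:beta}, and $Q=0$ on $W[p]$. If $pW=0$, the class of $q|_W$ depends only on the element $\sum_sx_sy_s$ of $S^2(W^*)$. This element is $Q|_W$, which proves the converse.
\end{proof}

\subsection{A source of twins}

For $g\in V$ put $R_g(t)=\{h\in V: t(g,h,k)=0\text{ for all }k\in V\}$.

\begin{prop}\label{prop:twins}
The category $Z(V,q\zeta^t)$ has $|R_g(t)|$ simple objects of degree $g$, each of dimension $[V:R_g(t)]^{1/2}$. If $R_g(t)=R_g(t')$ for all $g$, then $Z(V,q\zeta^t)$ and $Z(V,q\zeta^{t'})$ are twins, by a bijection that is the identity on $\rep(V)$.
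\end{prop}
\begin{proof}
A symmetric 2-cocycle with values in $U(1)$ is a coboundary. Choose functions $\epsilon_g:V\to U(1)$, depending only on $q$, with $\epsilon_0=1$ and
$$\beta_g^q(h,k)=\epsilon_g(h)\epsilon_g(k)/\epsilon_g(h+k).$$
Write $R=R_g(t)$. The twisted group algebra of $V$ with cocycle $\zeta^{3t(g,-,-)}$ has the ordinary group algebra $\Cb[R]$ as its center. So it has one irreducible module for each character $\eta$ of $R$. This module has dimension $[V:R]^{1/2}$, and its character vanishes outside $R$. By \eqref{eq:beta}, the simple objects of degree $g$ are therefore objects $X_t(g,\eta)$ with projective characters
\begin{equation}\label{eq:char}
h\longmapsto\begin{cases}[V:R]^{1/2}\,\epsilon_g(h)\,\eta(h)& h\in R,\\ 0& h\notin R.\end{cases}
\end{equation}
This proves the first claim. For the second, match $X_t(g,\eta)$ with $X_{t'}(g,\eta)$.

Take two colors, of degrees $g_1$ and $g_2$, and let $B=\langle g_1,g_2\rangle$. An alternating trilinear form vanishes identically on a group with two generators. Hence both cocycles restrict to the same cocycle $q|_B$. In either category, consider the objects whose degrees lie in $B$. Restricting their half-braidings defines a ribbon functor to $Z(B,q|_B)$. By \eqref{eq:char}, matched colors have images with the same degree and the same projective character, so the images are isomorphic. Ribbon functors preserve link invariants, and the claim follows.
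\end{proof}

Let $U$ be an abelian $p$-group with an identification $U/pU=\Fb_p^3$. On $V=U\times U$, for $\lambda\in\Fb_p^\times$, define
\begin{equation}\label{eq:t}
t_\lambda\big((x,y),(x',y'),(x'',y'')\big)=\det(x,x',x'')+\lambda\det(y,y',y''),
\end{equation}
with the determinants taken modulo $p$. This vanishes for all $(x'',y'')$ only if each summand does. So $R_g(t_\lambda)$ is independent of $\lambda$, and we obtain the following.

\begin{cor}\label{cor:twins}
For a fixed quadratic cocycle $q$ on $U\times U$, the categories $Z(U\times U,q\zeta^{t_\lambda})$ with $\lambda\in\Fb_p^\times$ are pairwise twins.
\end{cor}

\begin{rema}
Twins have isomorphic braid group representations on every space $\Hom(Y,X^{\otimes n})$ with $X,Y$ simple. To see this, color the closure of a braid by $X$ and its axis by a varying simple object. Since $S$ is invertible, these invariants give the trace of the braid on each $\Hom(Y,X^{\otimes n})$. A finite-dimensional unitary representation is determined by its character.
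\end{rema}

\section{Fiber functors and Lagrangian algebras}\label{sec:fiber}

\subsection{A twin of a Drinfeld double with no fiber functor}

Take $U=\Zb/p\oplus\Zb/p^2\oplus\Zb/p^3$ and $V=U\times U$. Then $V=V_1\oplus V_2\oplus V_3$, where $V_i=(\Zb/p^i)^2$ has coordinates $x_i,y_i$. We regard the coordinates as characters by dividing them by $p^i$. Choose integers $b_1,b_2,b_3$ with
$$b_i\not\equiv1,\qquad b_1b_2b_3\equiv1\pmod p,$$
for instance $b_1=b_2=2$ and $4b_3\equiv1$. Set
$$q=\prod_{i=1}^3\omega_{\,y_i-x_i,\ y_i-b_ix_i},\qquad \omega_\lambda=q\,\zeta^{t_\lambda},\qquad \EC_\lambda=Z(V,\omega_\lambda).$$

Multiplication by $p^{i-1}$ identifies $V_i/pV_i=\Fb_p^2$ with $V_i[p]$. The form of $q$ is then the orthogonal sum of the forms $Q_i=(y_i-x_i)(y_i-b_ix_i)$. In the basis $e_i=(1,1)$, $f_i=(1,b_i)$ we have
\begin{equation}\label{eq:hyp}
Q_i(ue_i+vf_i)=-(b_i-1)^2uv.
\end{equation}

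By Thm.\,\ref{thm:ostrik}, fiber functors on $\EC_\lambda$ are controlled by subgroups of $M=V\times V$. Write $M_i=V_i\times V_i$, and give $\Sigma_i=M_i[p]$ the nondegenerate form $Q_i\oplus(-Q_i)$. We call a subspace \emph{isotropic} if the form vanishes on it. The exponents of the $M_i$ were chosen distinct in order to obtain the next lemma.

\begin{lem}\label{lem:split}
Let $L\le M$ satisfy $L+\Delta=M$, and suppose that $L[p]$ is isotropic in $\Sigma_1\oplus\Sigma_2\oplus\Sigma_3$. Then for each $i$ there are $r_i\ne s_i$ in $\Fb_p$ such that $p^{i-1}L$ contains the two vectors
$$(r_ie_i,\ s_ie_i),\qquad(s_if_i,\ r_if_i)$$
of $\Sigma_i$.
\end{lem}
\begin{proof}
For $j=0,1,2$ put $L_j=(p^jL)[p]$ and $\Sigma_{>j}=\bigoplus_{i>j}\Sigma_i=(p^jM)[p]$. The dimension of $L_j$ is the minimal number of generators of $p^jL$. The group $p^jM=p^jL+p^j\Delta$ needs $4(3-j)$ generators, and $p^j\Delta$ needs $2(3-j)$. Hence $\dim L_j\ge2(3-j)$.

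On the other hand, $L_j$ is isotropic in the nondegenerate space $\Sigma_{>j}$ of dimension $4(3-j)$. So $\dim L_j=2(3-j)$, and $L_j$ is its own orthogonal complement in $\Sigma_{>j}$. It follows that $|L|=|L_0||L_1||L_2|=p^{12}$. As $|\Delta|=p^{12}$ and $|M|=p^{24}$, we get $L\cap\Delta=0$.

We have $L_2\subset L_1\subset L_0$. Let $j\in\{0,1\}$ and $v\in L_j$. The component of $v$ in $\Sigma_{>j+1}$ is orthogonal to $L_{j+1}$, so it belongs to $L_{j+1}$. Therefore $L_j=(L_j\cap\Sigma_{j+1})\oplus L_{j+1}$. Thus for $i=1,2,3$ the space $\ell_i=L_{i-1}\cap\Sigma_i$ is an isotropic plane. It lies in $p^{i-1}L$ and meets the diagonal trivially.

By \eqref{eq:hyp}, the vector $(ue_i+vf_i,\ u'e_i+v'f_i)$ is isotropic exactly when the matrix
$$\begin{pmatrix}u&v'\\u'&v\end{pmatrix}$$
is singular. A plane of singular $2\times2$ matrices consists either of all matrices with columns in a given line, or of all matrices with rows in a given line. Planes of different kinds meet nontrivially. The diagonal is of the first kind, for the line through $(1,1)$. So $\ell_i$ is of the first kind, for a line through some $(r_i,s_i)$ with $r_i\neq s_i$.
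\end{proof}

\begin{thm}\label{thm:fiber}
The categories $\EC_\lambda$, $\lambda\in\Fb_p^\times$, are pairwise twins. Moreover:
\begin{enumerate}
\item $\EC_{-1}$ is braided equivalent to $\rep(D(H))$ for a semisimple Hopf algebra $H$ of dimension $p^{12}$.
\item If $\lambda\ne\pm1$, for example if $\lambda=2$, then $\EC_\lambda$ has no fiber functor.
\end{enumerate}
\end{thm}
\begin{proof}
They are twins by Cor.\,\ref{cor:twins}.

(1) Let $W=\{y_i=x_i\text{ for all }i\}$ and $W'=\{y_i=b_ix_i\text{ for all }i\}$. Since each $b_i-1$ is prime to $p$, we have $V=W\oplus W'$. The cocycle $q$ is identically $1$ on both subgroups. The form $t_{-1}$ vanishes on $W$, and it vanishes on $W'$ because $b_1b_2b_3\equiv1$. By Thm.\,\ref{thm:ostrik}, the category $\EC(V,\omega_{-1},W,1)$ has a fiber functor. It is therefore $\rep(H)$ for a semisimple Hopf algebra $H$ of dimension $|V|=p^{12}$, and its center is $\EC_{-1}$.

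(2) Suppose that $\EC_\lambda$ has a fiber functor. By Thm.\,\ref{thm:ostrik} there is $L\le M$ with $L+\Delta=M$ on which $p_1^*\omega_\lambda/p_2^*\omega_\lambda$ is a coboundary. By Lemma \ref{lem:trivial}, $L[p]$ is isotropic and the form $\hat t=p_1^*t_\lambda-p_2^*t_\lambda$ vanishes on $L$. Let $r_i,s_i$ be as in Lemma \ref{lem:split}.

Fix a subset $I\subset\{1,2,3\}$ with complement $I^c$. Write $b_I=\prod_{i\in I}b_i$, and similarly for $r$ and $s$. Put
$$a_i=(s_if_i,\ r_if_i)\quad(i\in I),\qquad a_i=(r_ie_i,\ s_ie_i)\quad(i\notin I),$$
and choose $w_i\in L$ with $p^{i-1}w_i=a_i$. The component of $w_i$ in $M_i$ reduces to $a_i$ modulo $p$. For $j>i$, its component in $M_j$ is killed by $p^{i-1}$, so it reduces to $0$. Hence each of the four determinants in $\hat t(w_1,w_2,w_3)$ is triangular, and
\begin{equation}\label{eq:key}
0=\hat t(w_1,w_2,w_3)=(1+\lambda b_I)\,(s_Ir_{I^c}-r_Is_{I^c}).
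\end{equation}
Replacing $I$ by $I^c$ only changes the sign of the second factor. The numbers $1+\lambda b_I$ and $1+\lambda b_{I^c}$ cannot both vanish, since $b_Ib_{I^c}=1$ and $\lambda^2\ne1$. Therefore
\begin{equation}\label{eq:rs}
s_Ir_{I^c}=r_Is_{I^c}\qquad\text{for every }I.
\end{equation}

First take $I=\{i:r_i=0\}$. The left side of \eqref{eq:rs} is nonzero, because $s_i\ne r_i$. So the right side is nonzero, which shows that all $r_i$ and all $s_i$ are nonzero. Put $\gamma_i=s_i/r_i\ne1$. The case $I=\emptyset$ gives $\gamma_1\gamma_2\gamma_3=1$, and the case $I=\{i\}$ then gives $\gamma_i^2=1$. Hence every $\gamma_i$ is $-1$, which contradicts $\gamma_1\gamma_2\gamma_3=1$.
\end{proof}

Call an object \emph{Lagrangian} if it admits the structure of a Lagrangian algebra.

\begin{cor}\label{cor:objects}
No bijection between the simple objects of $\EC_{-1}$ and $\EC_2$ sends Lagrangian objects to Lagrangian objects.
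\end{cor}
\begin{proof}
Let $L,L'$ be Lagrangian algebras in a modular category $\EC$. Then $\EC\simeq Z(\EA)$, where $\EA$ is the category of $L$-modules, and $L$ is the image of $\one$ under the adjoint of the forgetful functor \cite{dmno}. By adjunction and Thm.\,\ref{thm:lag}, $\dim\Hom(L,L')$ is the rank of the $\EA$-module category corresponding to $L'$. Module categories of rank one are fiber functors. So a pair with $\dim\Hom(L,L')=1$ exists exactly when $\EC$ is the center of a fusion category with a fiber functor.

This holds for $\EC_{-1}$. It fails for $\EC_2$, since composing with the forgetful functor would give a fiber functor on $\EC_2$. A bijection of simple objects preserves the dimensions of Hom spaces, and the claim follows.
\end{proof}

\subsection{The number of gapped boundaries}\label{sec:count}

Now take $U=\Fb_p^3$ and $V=U\times U$. Let $q=\prod_i\omega_{x_i,x_i}\,\omega_{-y_i,y_i}$, whose form is
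$$Q(x,y)=x_1^2+x_2^2+x_3^2-y_1^2-y_2^2-y_3^2.$$
The categories $\ED_\lambda=Z(V,q\zeta^{t_\lambda})$ are pairwise twins by Cor.\,\ref{cor:twins}.

\begin{thm}\label{thm:count}
Up to isomorphism, $\ED_{-1}$ has exactly $p(p^2-1)$ more Lagrangian algebras than $\ED_2$.
\end{thm}
\begin{proof}
By Thm.\,\ref{thm:lag} we must count the indecomposable module categories over $\vect_V^\omega$, where $\omega=q\zeta^{t_\lambda}$. They are given by pairs $(W,\psi)$ with $d\psi=\omega|_W$ \cite{ostrik}. For abelian $V$, Natale's criterion \cite[Thm.\,1.1]{natale} says that $(W,\psi)$ and $(W',\psi')$ are equivalent if and only if $W=W'$ and $\psi'/\psi$ is cohomologous to $\beta_g|_W$ for some $g\in V$. By Lemma \ref{lem:trivial} and \eqref{eq:beta}, the number we want is
$$\sum_{W:\ Q|_W=0,\ t_\lambda|_W=0}\big|\Lambda^2W^*/N_W\big|,\qquad N_W=\{t_\lambda(g,-,-)|_W: g\in V\}.$$
The space $N_W$ is spanned by the pullbacks of $\Lambda^2U^*$ along the two projections $W\to U$. So it does not depend on $\lambda$.

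An isotropic $W$ has dimension at most $3$. If $\dim W\le2$, then $t_\lambda|_W=0$ for all $\lambda$. Suppose $\dim W=3$, so that $W=W^\perp$. Then $W\cap(U\times0)$ is the orthogonal complement in $U$ of the image of the first projection. Hence the two projections have kernels of equal dimension. If both projections are singular, then again $t_\lambda|_W=0$ for all $\lambda$.

In the remaining case $W$ is the graph of some $g\in O_3(\Fb_p)$. Here $N_W=\Lambda^2W^*$ and $t_\lambda|_W=(1+\lambda\det g)\det$. Since $\det g=\pm1$, no graph contributes when $\lambda=2$. When $\lambda=-1$, each element of $SO_3(\Fb_p)$ contributes $1$, and this group has order $p(p^2-1)$.
\end{proof}

\section{Condensing a group of bosons}\label{sec:cond}

By the \emph{marked modular data} of $(\EC,A)$ we mean $(S,T)$ together with the subset $A$ of the simple objects. They determine the centralizer $A'$ and, by the Verlinde formula, the action of $A$ on the simple objects.

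\subsection{What is determined}

\begin{thm}\label{thm:positive}
The marked modular data determine:
\begin{enumerate}
\item the list of pairs $(d_Y,\theta_Y)$ over the simple objects $Y$ of $\EC\cond A$, if $A$ is cyclic;
\item the rank of $\EC\cond A$, if $A$ is generated by two elements.
\end{enumerate}
\end{thm}
\begin{proof}
(1) This is the usual orbit count \cite{mueger}. Let $X\in A'$ be simple, with stabilizer $A_X$. Then $\mathrm{End}(F(X))$ is a twisted group algebra of $A_X$, and it is commutative because $A_X$ is cyclic. So $F(X)$ splits into $|A_X|$ distinct simple objects of dimension $d_X/|A_X|$ and twist $\theta_X$. Every simple object of $\EC\cond A$ comes from exactly one orbit.

(2) We use the Reshetikhin--Turaev TQFT \cite{turaev}. The rank of a modular category is its invariant of $T^3$, and $T^3$ is the $0$-surgery on the Borromean rings. Write $\langle-,-,-\rangle$ for the invariant of this link. Put $D=\sqrt{\dim\EC}$, let $\Omega$ be the sum $\sum_Y d_YY$ over the simple objects of $\EC\cond A$, and let $\Omega'$ be the corresponding sum for $A'$. Frobenius reciprocity gives $F(\Omega')=|A|\,\Omega$. As $F$ is a ribbon functor,
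$$\rank(\EC\cond A)=(D/|A|)^{-4}\langle\Omega,\Omega,\Omega\rangle=|A|\,D^{-4}\langle\Omega',\Omega',\Omega'\rangle.$$
A meridian colored by $|A|^{-1}\sum_{J\in A}J$ projects the color of a strand onto $A'$. The meridians of the Borromean rings become the three coordinate circles of $T^3$. Therefore
$$\rank(\EC\cond A)=|A|^{-2}\sum_{J,K,L\in A}\tau(J,K,L),$$
where $\tau(J,K,L)$ is the $\EC$-invariant of $T^3$ with these circles colored by $J,K,L$.

The subcategory spanned by $A$ is equivalent to $\vect_A$ with trivial associator, braiding and twist. Lines colored by $A$ may thus be crossed, reframed and fused freely, so $\tau$ depends only on their class in $H_1(T^3;A)=A^3$. By diffeomorphism invariance, $\tau$ is constant on the orbits of $SL_3(\Zb)$.

View a triple as a homomorphism $\Zb^3\to A$. Its image is generated by two elements, so by the Smith normal form its kernel contains a primitive vector. Every orbit therefore contains a triple $(\one,K,L)$. For such a triple, $\tau$ is the trace of a product of two loop operators on the state space of the torus. One of them is fusion with $K$ and the other is diagonal. Up to replacing $L$ by $L^{-1}$, according to orientation conventions,
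$$\tau(\one,K,L)=\sum_{X:\ K\otimes X\simeq X}S_{LX}/S_{\one X}.$$
This depends only on the marked modular data.
\end{proof}

\subsection{Twists and rank}

We return to the twins $\ED_\lambda$ of Sec.\,\ref{sec:count}. For $r=2,3$, let $A_r\simeq\Zb_p^r$ be the group of bosons in $\rep(V)$ generated by the characters $x_i-y_i$ with $i\le r$. By Prop.\,\ref{prop:twins}, the marked modular data of $(\ED_\lambda,A_r)$ are independent of $\lambda$.

\begin{thm}\label{thm:odd}
\begin{enumerate}
\item The categories $\ED_{-1}\cond A_2$ and $\ED_2\cond A_2$ have different multisets of twists.
\item The category $\ED_{-1}\cond A_3$ is pointed of rank $p^6$, while $\ED_2\cond A_3$ is not pointed and has rank $p^4+p^3-p$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Thm.\,\ref{thm:restrict}, condensing $A_2$ restricts the cocycle to $W=\{x_1=y_1,\ x_2=y_2\}$. In the coordinates $x_1,x_2,x_3,y_3$,
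$$Q|_W=x_3^2-y_3^2,\qquad t_\lambda|_W=x_1\wedge x_2\wedge(x_3+\lambda y_3).$$
The radical of $t_\lambda|_W$ is the line $\ell_\lambda=\{x_1=x_2=0,\ x_3=-\lambda y_3\}$. By Prop.\,\ref{prop:twins} there are $p^4$ simple objects of each degree in $\ell_\lambda$, and $p^2$ of every other degree. By \eqref{eq:cyclic}, those of degree $g$ satisfy $\theta^p=1$ exactly when $Q(g)=0$. The line $\ell_\lambda$ is isotropic for $\lambda=-1$ and not for $\lambda=2$. So the numbers of simple objects with $\theta^p=1$ differ by $(p-1)(p^4-p^2)$.

(2) The category $\ED_\lambda$ is a product of two twisted doubles of $U$, and condensing $A_3$ is the diagonal condensation of Thm.\,\ref{thm:restrict}. The two quadratic cocycles cancel, leaving $Z(U,\zeta^{(1+\lambda)\det})$. For $\lambda=-1$ this is $Z(\vect_U)$. For $\lambda=2$ we have $R_g=\langle g\rangle$ for every $g\ne0$. So there are $p^3$ invertible objects and $p(p^3-1)$ simple objects of dimension $p$.
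\end{proof}

\subsection{A single boson of order two}

The last example is an untwisted double. We recall its modular data from \cite{cgr}. A simple object $X$ of $Z(\vect_G)$ is a conjugacy class of pairs $(a,\chi)$, where $a\in G$ and $\chi$ is an irreducible character of the centralizer $C(a)$. Its \emph{character} $\Psi_X$ is the conjugation-invariant function on commuting pairs such that $\Psi_X(a,h)=\chi(h)$, and $\Psi_X(g,h)=0$ unless $g$ is conjugate to $a$. These characters form a basis of the invariant functions on commuting pairs, and
\begin{equation}\label{eq:ST}
S_{XY}=\frac1{|G|}\sum_{gh=hg}\overline{\Psi_X(g,h)\,\Psi_Y(h,g)},\qquad\Psi_X(g,gh)=\theta_X\Psi_X(g,h).
\end{equation}

Let $E=\Fb_{17}^2$, and let $\mu=\langle2\rangle$ be the subgroup of order $8$ in $\Fb_{17}^\times$. Consider the groups of diagonal matrices
$$\Gamma=\{(a,b)\in\mu^2: b=\pm a\},\qquad K=\{(a,a):a\in\mu\},\qquad K'=\{(a,a^5):a\in\mu\}.$$
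Put $G=E\rtimes\Gamma$. Its subgroups $N=E\rtimes K$ and $N'=E\rtimes K'$ have index two. Let $J,J'\in\rep(G)\subset Z(\vect_G)$ be the sign characters with kernels $N$ and $N'$. Both are bosons of order two.

\begin{lem}\label{lem:fake}
Some permutation of the simple objects of $Z(\vect_G)$ fixes $\one$, preserves $S$ and $T$, and sends $J$ to $J'$.
\end{lem}
\begin{proof}
Let $\Gamma_0=\{(a,b)\in\Gamma:a^4=1\}$ and $G_0=E\rtimes\Gamma_0$. The involution $\alpha(a,b)=(a,b^5)$ of $\Gamma$ fixes $\Gamma_0$ pointwise and exchanges $K$ and $K'$.

If $\gamma\in\Gamma\setminus\Gamma_0$, then $1-\gamma$ is invertible on $E$. So every element of $E\gamma$ is conjugate to $\gamma$, and $C(\gamma)=\Gamma$. It follows that a commuting pair not contained in $G_0$ is conjugate to a unique pair in $\Gamma\times\Gamma$, and that its class has $|E|$ elements.

Define an involution $\Phi$ on the classes of commuting pairs. It fixes the classes contained in $G_0$, and it applies $\alpha\times\alpha$ to the representatives of the others. Then $\Phi$ preserves class sizes and commutes with $(g,h)\mapsto(h,g)$ and $(g,h)\mapsto(g,gh)$. By \eqref{eq:ST}, it is enough to show that $\Psi_X\circ\Phi$ is the character of a simple object for each $X=(a,\chi)$.

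If $C(a)\subset G_0$, then $\Psi_X\circ\Phi=\Psi_X$. Otherwise we may take $a\in\Gamma$. If $a\notin\Gamma_0$, then $\Psi_X\circ\Phi$ is the character of $(\alpha(a),\chi\circ\alpha)$. Suppose finally that $a\in\Gamma_0$. Then $C(a)=E^a\rtimes\Gamma$, where $E^a$ is the fixed subspace of $a$, and there are two cases.
\begin{itemize}
\item If $\chi$ is inflated from $\Gamma$, then $\Psi_X\circ\Phi$ is the character of $(a,\chi\circ\alpha)$.
\item Otherwise $\chi$ is induced from $E^a\rtimes\Gamma_\nu$, where $\Gamma_\nu$ is the stabilizer of a nontrivial character $\nu$ of $E^a$. No element outside $\Gamma_0$ fixes such a $\nu$. Hence $\chi$ vanishes outside $G_0$, and $\Psi_X\circ\Phi=\Psi_X$.
\end{itemize}
The first case with $a=1$ shows that $\one$ is fixed and that $J$ goes to $J'$.
\end{proof}

\begin{thm}\label{thm:two}
The pairs $(Z(\vect_G),\langle J\rangle)$ and $(Z(\vect_G),\langle J'\rangle)$ have the same marked modular data, but their condensations have non-isomorphic fusion rings.
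\end{thm}
\begin{proof}
The first claim is Lemma \ref{lem:fake}. By Thm.\,\ref{thm:restrict} the condensations are $Z(\vect_N)$ and $Z(\vect_{N'})$.

Choose $k$ with $k\equiv1\pmod 8$ and $k\equiv2\pmod{17}$, and let $k'$ be its inverse modulo $136$. Let $\sigma$ be the automorphism of $\Qb(e^{2\pi i/136})$ that raises roots of unity to the $k$-th power. We count the homomorphisms from the fusion ring to $\Cb$ that are fixed by $\sigma$. This number is an invariant of the ring.

The homomorphisms are the maps $X\mapsto S_{XY}/S_{\one Y}$, one for each simple $Y$. Since $\sigma(\Psi_X(g,h))=\Psi_X(g,h^k)$, Eq.\,\eqref{eq:ST} gives $\sigma(S_{XY})=S_{XY'}$, where
$$\Psi_{Y'}(g,h)=\Psi_Y(g^{k'},h^k).$$
Here $Y'=(a^k,\sigma\chi)$ if $Y=(a,\chi)$. The linear map $\Psi_Y\mapsto\Psi_{Y'}$ permutes both the simple characters and the indicator functions of the classes of commuting pairs. Computing its trace in the two bases, we see that our count equals the number of classes fixed by $(g,h)\mapsto(g^{k'},h^k)$.

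Both $K$ and $K'$ act freely on $E\setminus\{0\}$. In either group, the commuting pairs therefore fall into the $64$ classes of pairs in the complement, all of which are fixed, and the classes of nonzero pairs $(v,w)\in E\times E$, each of size $8$. The class of $(v,w)$ is fixed exactly when some $\gamma$ in the complement, necessarily unique, satisfies
$$\gamma v=2^{-1}v,\qquad\gamma w=2w.$$
In $K$ this requires $\gamma$ to be the scalar $2$ or $2^{-1}$, and each choice gives $17^2-1$ pairs. In $K'$ it requires $\gamma=(a,-a)$ with $a\in\{\pm2,\pm2^{-1}\}$, and each of these four choices gives $17-1$ pairs. The two counts are
$$64+\frac{2\cdot288}{8}=136\qquad\text{and}\qquad64+\frac{4\cdot16}{8}=72.$$
Hence the fusion rings are not isomorphic.
\end{proof}

\section{Conclusions and outlook}\label{sec:outlook}

The modular data, even together with all two-colored link invariants, do not tell whether a modular category comes from a Hopf algebra or how many gapped boundaries it has. For simple current extensions, the fusion rules, the twists and the rank first become undetermined at one, two and three generators respectively. The following problems are not settled here.
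\begin{enumerate}
\item All our examples are Drinfeld centers. Do the modular data determine whether a gapped boundary exists at all? More generally, do they determine the Witt class?
\item Is there a number $k$ such that the links with at most $k$ colors decide the existence of a fiber functor? Thm.\,\ref{thm:fiber} shows only that $k\ge3$ would be necessary.
\item Can the Hopf algebra in Thm.\,\ref{thm:fiber} be chosen to be a group algebra, and how small can its dimension be?
\item Do the marked modular data determine the twists when $A=\Zb_2^2$, or the rank when $A=\Zb_2^3$? Our construction needs a scalar $\lambda\ne0,\pm1$ in $\Fb_p$, so it does not reach these groups.
\end{enumerate}

\end{document}
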